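\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{\bf The nontrivial-intersection theorem for vector spaces\\ of dimension $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $2k$-dimensional vector space over $\mathbb F_q$, the largest $t$-intersecting families of $k$-subspaces are the stars and their duals. We study the largest $t$-intersecting families contained in neither. For $t=1$ we determine them for every $q$ and every $k\ge4$, which settles the Hilton--Milner problem for vector spaces in the remaining dimension $n=2k$. For $t\ge2$ and $k\ge t+2$ we determine them for all but finitely many triples $(q,k,t)$. This extends the theorem of Liu, Lv, Wang and Wen, which requires $n\ge2k+1$.
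\end{abstract}

\section{Introduction}

The Erd\H os--Ko--Rado theorem \cite{EKR} describes the largest intersecting families of $k$-subsets of an $n$-set, and the Hilton--Milner theorem \cite{HM} describes the largest ones whose members have no common element. Ahlswede and Khachatrian \cite{AK96,AK97} solved both problems for $t$-intersecting families and all parameters.

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$, and let $\gb Vk$ be the set of its $k$-subspaces. A family of subspaces is \emph{$t$-intersecting} if $\dim(F\cap G)\ge t$ for all members $F,G$, and \emph{intersecting} if this holds with $t=1$. A \emph{star} consists of all $k$-subspaces through a fixed $t$-subspace, and a \emph{dual star} consists of all $k$-subspaces of a fixed $(2k-t)$-subspace. The largest $t$-intersecting families in $\gb Vk$ are the stars if $n>2k$, the dual stars if $2k-t<n<2k$, and both kinds if $n=2k$ \cite{Hsieh,FW,Tanaka}. We call a family \emph{nontrivial} if it lies in no star, and \emph{strongly nontrivial} if it lies in no star and in no dual star.

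The two standard examples are as follows. For a $(t+2)$-subspace $Z$, and for a $t$-subspace $X$ of a $(k+1)$-subspace $M$, put
\begin{align*}
\cA(Z)&=\Big\{F\in\gb Vk:\dim(F\cap Z)\ge t+1\Big\},\\
\cH(X,M)&=\Big\{F\in\gb Vk: X\subseteq F,\ \dim(F\cap M)\ge t+1\Big\}\cup\gb Mk .
\end{align*}
Both are $t$-intersecting, and they are strongly nontrivial when $k\ge t+2$ and $n\ge2k$. After work of Blokhuis et al.\ \cite{B7}, Cao, Lv, Wang and Zhou \cite{CLWZ}, D'haeseleer \cite{Dh}, Wang, Xu and Zhang \cite{WXZ} and others, the range $n>2k$ was recently completed.

\begin{Theorem}[Liu, Lv, Wang and Wen \cite{LLWW}]\label{old}
Let $k\ge t+2$ and $n\ge2k+1$. The largest nontrivial $t$-intersecting families in $\gb Vk$ are the families $\cH(X,M)$ if $k\ge2t+2$, and the families $\cA(Z)$ if $k\le2t+1$, except that both kinds are extremal for $(k,t)=(3,1)$.
\end{Theorem}

Fix a nondegenerate symmetric bilinear form on $V$, and write $\cF^\perp=\{F^\perp:F\in\cF\}$. This duality exchanges stars and dual stars, and replaces $(k,t)$ by $(n-k,n-2k+t)$. Theorem \ref{old} therefore gives the largest strongly nontrivial families in every dimension $n>2k-t$ other than $n=2k$.

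Much less is known for $n=2k$. Blokhuis, Brouwer and Sz\H onyi \cite{BBS} studied the case $t=1$ in connection with the chromatic number of $q$-Kneser graphs. The large maximal intersecting families with $k=3$ are classified in \cite{BBS,DB}, and the case $k=t+2$ is treated in \cite{DLRS}. For $t=1$, $k\ge5$ and $q\ge3$, Ihringer \cite{Ihr} proved an upper bound that is asymptotically sharp as $q\to\infty$. Ihringer and Kupavskii \cite{IK} single out the exact Hilton--Milner theorem for $n=2k$ as one of the most interesting open problems in the area. Our first result solves this problem.

\begin{Theorem}\label{one}
Let $q$ be any prime power, $k\ge4$, $t=1$ and $\dim V=2k$. Suppose that $\cF\subseteq\gb Vk$ is intersecting and $|\cF|\ge\gb{2k-1}{k-1}-q^{k(k-1)}$. Then $\cF$ or $\cF^\perp$ is contained in a star or in some $\cH(X,M)$. In particular, every strongly nontrivial intersecting family $\cF\subseteq\gb Vk$ satisfies
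\[
|\cF|\le\gb{2k-1}{k-1}-q^{k(k-1)}+q^k,
\]
with equality if and only if $\cF$ or $\cF^\perp$ is of the form $\cH(X,M)$.
\end{Theorem}

Our second result treats general $t$.

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $t\ge2$, $k\ge t+2$, $q^k\ge C$ and $\dim V=2k$. Suppose that $\cF\subseteq\gb Vk$ is a strongly nontrivial $t$-intersecting family of maximum size.
\begin{itemize}
\item[\rm(i)] If $k\ge2t+2$, then $\cF$ or $\cF^\perp$ is of the form $\cH(X,M)$.
\item[\rm(ii)] If $k\le2t+1$, then $\cF$ or $\cF^\perp$ is of the form $\cA(Z)$.
\end{itemize}
\end{Theorem}

Thus the largest strongly nontrivial families are now known in every dimension, apart from finitely many triples $(q,k,t)$ with $t\ge2$ and $n=2k$. We expect that the hypothesis $q^k\ge C$ is unnecessary. We have not proved this, and we have not estimated $C$.

The paper is organized as follows. Section \ref{s2} gives an upper and a lower bound for the degrees of an intersecting family, and Section \ref{s3} deduces Theorem \ref{one}. Section \ref{s4} develops the tools for general $t$, and Section \ref{s5} proves Theorem \ref{main}. Some calculations are postponed to Appendix \ref{app}.

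From now on $\dim V=2k$. A \emph{point} is a $1$-subspace, and a \emph{hyperplane} of a space is a subspace of codimension one. We write $\gb ab$ for the Gaussian coefficient and $[a]=\gb a1$. We use freely that
\[
q^{b(a-b)}\le\gb ab\le4q^{b(a-b)},\qquad \prod_{i\ge1}(1-q^{-i})>1-q^{-1}-q^{-2}\ge\tfrac14 .
\]
For a subspace $S$ and a family $\cS$, put $\cF[S]=\{F\in\cF:S\subseteq F\}$ and $\cF[\cS]=\bigcup_{S\in\cS}\cF[S]$.

\section{Degrees in intersecting families}\label{s2}

Let $W$ be an $n$-dimensional space, and give $\gb Wa$ the uniform probability measure. Write $h=\sum_{j=0}^{\min\{a,n-a\}}h_j$ for the decomposition of a real function on $\gb Wa$ into the eigenspaces of the Grassmann scheme. For $B\in\gb W{n-a}$, let $\Gamma h(B)$ be the average of $h$ over the complements of $B$.

\begin{Lemma}[{\cite{FW}; see \cite[Section 3]{ST}}]\label{spec}
We have $\|\Gamma h\|^2=\sum_jq^{j(j-1)-jn}\|h_j\|^2$. If $n=2a$, then $\Gamma h=\sum_j(-1)^jq^{\binom j2-ja}h_j$.
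\end{Lemma}

The component $h_0$ is the mean of $h$. The eigenspace with $j=1$ consists of the functions $K\mapsto\sum_{P\subseteq K}x_P$, where $P$ runs over points and $\sum_Px_P=0$. Let $\pi_i$ be the probability that a random $K$ contains a given $i$-subspace. If $h$ has mean $1$ and $p_P=\E[h(K)1_{P\subseteq K}]$, then taking inner products with the functions $1_{P\subseteq K}$ gives
\begin{equation}\label{level1}
h_1(K)=\frac{\sum_{P\subseteq K}(p_P-\pi_1)}{\pi_1-\pi_2},\qquad
\|h_1\|^2=\frac{\sum_P(p_P-\pi_1)^2}{\pi_1-\pi_2}.
\end{equation}
By duality the same formulas hold with the hyperplanes $Y\supseteq K$ in place of the points $P\subseteq K$. In that version $\pi_i$ is the probability of lying in a given subspace of codimension $i$.

For the rest of this section and the next, let $t=1$ and $k\ge4$, and put
\[
Q=q^k,\quad \eps=q^{1-k},\quad N=\gb{2k-1}{k-1},\quad \omega=\frac{q^{k(k-1)}}N,\quad \theta=\frac{Q(Q-1)}{Q^2-q}.
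\]
Then $|\gb Vk|=(Q+1)N$. The symbols $\pi_i$ now refer to $\gb Vk$, where the point and hyperplane versions agree. Direct calculation gives
\begin{equation}\label{pi}
\pi_1=\frac1{Q+1},\quad \pi_1-\pi_2=\theta\pi_1=(Q+q)(\pi_2-\pi_3),\quad
\theta\ge\max\Big\{1-\frac1Q,\ \frac{Q+1}{Q+q}\Big\}.
\end{equation}

Let $\cF\subseteq\gb Vk$ be a non-empty intersecting family, and let $h$ be its indicator function, scaled to have mean $1$. Then $p_P$ is the proportion of members containing the point $P$, and $p_Y$ is the proportion lying in the hyperplane $Y$. Define
\[
b=\frac{Q\pi_1|\cF|}N,\qquad \varphi=\frac{h_1}Q,\qquad \sigma=Q\|\varphi\|^2,\qquad g=\Gamma h-1+\varphi .
\]
Thus $\cF$ has measure $b/Q$, and the average of $\varphi$ over $\cF$ is $\langle h,\varphi\rangle=\sigma$. The next lemma is the usual calculation behind Hoffman's bound.

\begin{Lemma}\label{sigma}
We have $b\sigma\le1$, and
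\[
-q\eps^2\,\frac{1-b\sigma}b\le\sigma-1\le\eps\,\frac{1-b\sigma}b,\qquad Q\|g\|^2\le\eps^2\,\frac{1-b\sigma}b .
\]
\end{Lemma}

\begin{proof}
Since $\|h\|^2=Q/b$ and $\|h_1\|^2=Q\sigma$, we have $\sum_{j\ge2}\|h_j\|^2\le Q(1-b\sigma)/b$. The eigenvalues $\lambda_j$ of $\Gamma$ satisfy $\lambda_1=-1/Q$, and $-q\eps^2/Q\le\lambda_j\le\eps/Q$ for $j\ge2$. Now use $g=\sum_{j\ge2}\lambda_jh_j$ and $0=\langle h,\Gamma h\rangle=1-\sigma+\sum_{j\ge2}\lambda_j\|h_j\|^2$.
\end{proof}

We first show that a point lies either in very few members or in almost all of them.

\begin{Lemma}\label{upper}
Let $X$ be a point, $|\cF[X]|=aN$ and $|\cF\setminus\cF[X]|=a'N$. If $a'>0$, then
\[
\frac a{1-a}\le\eps+\frac{\eps^2+q\eps^3}{a'} .
\]
\end{Lemma}

\begin{proof}
The family $\cG=\cF\setminus\cF[X]$ is itself intersecting. In this proof $b$, $\sigma$ and $p_Y$ refer to $\cG$, so that $b=Q\pi_1a'$. Let $w$ be the density on $\gb{V/X}k$ of $(G+X)/X$, where $G$ is uniform in $\cG$. Each value of $G+X$ arises from at most $Q$ members. Hence $w\le Q/a'$, and so $\|w\|^2\le Q/a'$.

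The function $\Gamma w$ on $\gb{V/X}{k-1}$ has mean $1$ and vanishes at $F/X$ for every $F\in\cF[X]$. By the Cauchy--Schwarz inequality and Lemma \ref{spec},
\begin{equation}\label{cs}
\frac a{1-a}\le\|\Gamma w\|^2-1\le\frac\eps Q\|w_1\|^2+q^{4-4k}\|w\|^2\le\frac\eps Q\|w_1\|^2+\frac{q\eps^3}{a'} .
\end{equation}
A uniformly random $k$-subspace of $V/X$ lies in a given subspace of codimension $i$ with probability $\pi_{i+1}/\pi_1$. In particular, the numbers $p_Y$ with $Y\supseteq X$ have mean $\pi_2/\pi_1$. Apply the hyperplane version of \eqref{level1}, first to $w$ and then to $\cG$:
\[
\frac{\pi_2-\pi_3}{\pi_1}\|w_1\|^2=\sum_{Y\supseteq X}\Big(p_Y-\frac{\pi_2}{\pi_1}\Big)^2\le\sum_Y(p_Y-\pi_1)^2=(\pi_1-\pi_2)Q\sigma .
\]
Lemma \ref{sigma} gives $(1+\eps)\sigma\le1+\eps/b$. Since $Q+q=Q(1+\eps)$, it follows from \eqref{pi} that
\[
\|w_1\|^2/Q\le\pi_1Q(1+\eps)\sigma\le1+\eps/a'.
\]
Substituting this into \eqref{cs} finishes the proof.
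\end{proof}

Next we find a point or a hyperplane of large degree by computing a third moment. Higher moments of low-degree functions were used for a similar purpose in the study of expansion in Grassmann graphs \cite{DKKMS}. Here we need sharp constants.

\begin{Lemma}\label{lower}
Let $\mu$ be the maximum of the numbers $p_P-\pi_1$ and $p_Y-\pi_1$ over all points $P$ and hyperplanes $Y$. Suppose that $\sigma>0$, that $0<D\le1-\omega-1/Q$, and that $c\ge\max\{0,([k]-1)/Q-1+\omega\}$. Then
\[
2\mu\ge b\sigma^2-\frac{1-b\sigma}D\Big(c+\frac{\omega\eps}{(q-1)\sqrt{b\sigma}}\Big).
\]
\end{Lemma}

\begin{proof}
Put $x_P=p_P-\pi_1$, $y_Y=p_Y-\pi_1$ and $z(K)=\sum_{P\subseteq K}x_P$. By \eqref{level1}, we have $z=\theta\pi_1Q\varphi$ and
\[
\E z^2=(\pi_1-\pi_2)\sum x_P^2=(\pi_1-\pi_2)\sum y_Y^2.
\]
A member of $\cF$ has $[k]$ points in $Y$ if it lies in $Y$, and $[k-1]$ points otherwise. Hence $\sum_{P\subseteq Y}x_P=q^{k-1}y_Y$.

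Let $R$ be the sum of $x_Px_{P'}x_{P''}$ over all ordered triples of points spanning a subspace of dimension at most two. An $i$-subspace lies in $[2k-i]$ hyperplanes. Expanding the cubes and using $\sum x_P=0$, we get
\[
\E z^3=(\pi_1-\pi_2)\sum x_P^3+(\pi_2-\pi_3)R,\qquad
q^{3k-3}\sum y_Y^3=q^{2k-2}\sum x_P^3+q^{2k-3}R .
\]
Eliminating $R$ and using \eqref{pi} gives
\[
\E z^3=\frac{Q(\pi_1-\pi_2)}{Q+q}\Big(\sum x_P^3+\sum y_Y^3\Big)\le\frac{2\mu Q}{Q+q}\,\E z^2 .
\]
As $\theta\ge(Q+1)/(Q+q)$, we conclude that
\begin{equation}\label{third}
Q\,\E\varphi^3\le2\mu\sigma .
\end{equation}

For a lower bound, write $\varphi=\varphi_+-\varphi_-$ for the positive and negative parts. Jensen's inequality on $\cF$ gives $Q\,\E\varphi_+^3\ge b\sigma^3$ and $Q\,\E\varphi_+^2\ge b\sigma^2$. Hence $Q\,\E\varphi_-^2\le\sigma(1-b\sigma)$.

Fix $K\in\gb Vk$, and let $G$ be uniform in $\cF$. The expected number of points in $K\cap G$ is $\pi_1([k]+\theta Q\varphi(K))$. This is nonnegative, so $\varphi_-\le1/(q-1)$. It is also at least the probability that $K\cap G\ne0$, which equals $1-\omega Q\pi_1(1-\varphi(K)+g(K))$. Rearranging, we obtain
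\[
-(\theta-\omega)\varphi\le([k]-1)/Q-1+\omega+\omega g.
\]
Since $\theta-\omega\ge D$, this gives $D\varphi_-\le c+\omega|g|$. By the Cauchy--Schwarz inequality and Lemma \ref{sigma},
\[
DQ\,\E\varphi_-^3\le cQ\|\varphi_-\|^2+\frac{\omega Q}{q-1}\|\varphi_-\|\,\|g\|
\le\sigma(1-b\sigma)\Big(c+\frac{\omega\eps}{(q-1)\sqrt{b\sigma}}\Big).
\]
The result follows on comparing $Q\,\E\varphi_+^3-Q\,\E\varphi_-^3$ with \eqref{third}.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{s3}

Since $|\cH(X,M)|=N-q^{k(k-1)}+q^k$, it suffices to prove the first assertion. Let $|\cF|=\beta N$ with $\beta\ge1-\omega$. Suppose that neither $\cF$ nor $\cF^\perp$ lies in a star or in a family $\cH(X,M)$.

Fix a point $X$, and define $a$ and $a'$ as in Lemma \ref{upper}. Some member of $\cF$ misses $X$. If all such members spanned the same space $M$ with $X$, then $\cF\subseteq\cH(X,M)$. Hence there are distinct $M_1,M_2\in\gb{V/X}k$ that meet $F/X$ for all $F\in\cF[X]$.

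Each of $M_1,M_2$ has $\omega N$ complements. View the complements of $M_1$ as graphs of linear maps into $M_1$. The proportion of them that meet $M_2$ is the probability that a random square matrix of order $k-\dim(M_1\cap M_2)$ is singular, which is at least $1/q$. Thus $a\le1-\omega-\omega/q$, and $a'=\beta-a\ge\omega/q$. By Lemma \ref{upper},
\begin{equation}\label{abound}
\frac a{1-a}\le\eps+\frac{q(\eps^2+q\eps^3)}\omega .
\end{equation}
All of this applies to $\cF^\perp$ as well. So an upper bound $a\le a_0$ derived from these inequalities gives $\mu\le a_0/\beta-\pi_1$. We show that this contradicts Lemma \ref{lower}. The bounds on $\omega$ used below are in Lemma \ref{omega}.

\subsection{$q=2$}

Here $1/4<\omega<0.347$, $\beta>0.653$, $b\ge16\beta/17>0.614$ and $\eps\le1/8$. Lemma \ref{sigma} gives $\sigma\ge1-(1-b\sigma)/(32b)$. This yields first $\sigma>0.949$, then $b\sigma>0.582$, and then $\sigma>0.978$. Hence $b\sigma>0.6$ and $b\sigma^2>0.586$.

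Take $D=1-\omega-1/Q>0.59$ and $c=\omega-2/Q$. Then $c/D\le\omega/(1-\omega)<0.532$ and $\omega\eps/(D\sqrt{b\sigma})<0.095$. Lemma \ref{lower} gives
\[
2\mu>0.586-0.4\,(0.532+0.095)>0.335 .
\]

If $k\ge5$, then \eqref{abound} gives $a<0.098$. So $\mu<0.151$, a contradiction.

If $k=4$, then $\omega=4096/11811$, and \eqref{abound} gives $a<0.2$. Hence $a'>0.453$. A second application of Lemma \ref{upper} gives $a/(1-a)<0.1682$, so $a<0.144$. Therefore $\mu<0.144/0.653-1/17<0.162$, again a contradiction.

\subsection{$q\ge3$}

Put $x=1/q$. Then $\eps\le x^3$ and $5/9<\omega\le1-x-x^2+2x^4\le 1-x$. Take $D=x+\frac23x^2$ and $c=\frac{13}6x^3$. These are admissible, because
\[
1-\omega-\frac1Q\ge x+x^2-3x^4\ge D,\qquad \frac{[k]-1}Q-1+\omega\le\frac{x^3}{1-x}+2x^4\le c .
\]
We have $\beta\ge b\ge\beta-1/Q\ge D$. Lemma \ref{sigma} gives $\sigma\ge1-x^4$, and so $b\sigma\ge D(1-x^4)\ge x$. Also $\omega/(q-1)\le x$. By \eqref{abound}, we have $a\le x^3(1+\frac95x^2(1+x^2))\le\frac{11}9x^3$, whence $\mu\le11x^3/(9D)$. Multiplying the inequality of Lemma \ref{lower} by $D/x^3$, we obtain
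\[
q\Big(1+\frac{2x}3\Big)^2(1-x^4)^2\le\frac{22}9+(1-x)\Big(\frac{13}6+\sqrt x\Big).
\]
For $q=3$, the left side exceeds $4.37$ and the right side is less than $4.28$. For $q\ge4$, the left side exceeds $5.29$ and the right side is less than $5.12$. This contradiction proves Theorem \ref{one}. \qed

\section{$t$-covers, peeling and adjacent pairs}\label{s4}

From now on $t\ge2$ and $r=k-t\ge2$. Put
\[
\rho=\frac q{q-1},\qquad \nu=\min\{t,r-1\},\qquad N_i=\gb{k+r-i}{r-i},\qquad \delta(\cG)=q^{-kr}|\cG| .
\]
Thus a $(t+i)$-subspace lies in $N_i$ members of $\gb Vk$. Since $N_{i+1}\le q^{-k}N_i$, we have
\begin{equation}\label{half}
[r+1]N_{i+1}\le\rho q^{-t}N_i\le\tfrac12N_i .
\end{equation}
Let $m=\max\{|\cA(Z)|,|\cH(X,M)|\}$. Lemma \ref{sizes} shows that
\begin{equation}\label{m}
m\ge\tfrac56\max\{[t+2],[r+1]\}N_1\ge\tfrac56q^{kr-\nu}.
\end{equation}

A \emph{$t$-cover} of a family is a subspace meeting each member in dimension at least $t$. Throughout this section, $\cF\subseteq\gb Vk$ is a maximal $t$-intersecting family that is strongly nontrivial. Let $t+j$ be the least dimension of a $t$-cover of $\cF$, so $1\le j\le r$. Replacing $\cF$ by $\cF^\perp$ if necessary, we assume that $\cF^\perp$ has no $t$-cover of dimension less than $t+j$.

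\subsection{Covers and layers}

We start with a standard branching step; compare \cite[Proposition 2.1]{LLWW}.

\begin{Lemma}\label{branch}
Let $G$ be a $t$-cover of a family $\cG$ with $\dim G\le t+\ell$, and suppose that $\dim(S\cap G)<t$. Then $\cG[S]$ is covered by at most $[\ell+1]$ families $\cG[S']$ with $\dim S'=\dim S+1$.
\end{Lemma}

\begin{proof}
Choose $L\subseteq G$ of dimension $\dim G-t+1$ with $L\cap S=0$. Every member of $\cG$ contains a point of $L$.
\end{proof}

Let $\dim S=t+i$ with $-t\le i\le j$. Applying the lemma $j-i$ times gives $|\cF[S]|\le[r+1]^{j-i}N_j$, and hence
\begin{equation}\label{deg}
\delta(\cF[S])\le4\rho^{j-i}q^{-ri-tj}.
\end{equation}
The same bound holds for $\cF^\perp$.

We use a variant of the peeling procedure of Kupavskii and Zakharov \cite{KZ}. It was adapted to subspaces in \cite{IK}, and combined with $t$-covers in \cite{WL,LLWW}.

Let $\cS_r$ be the family of $t$-covers of $\cF$ of dimension at most $k$. It is $t$-intersecting. Indeed, if $T,T'\in\cS_r$ and $\dim(T\cap T')<t$, then $T$ extends to a $k$-subspace $F$ with $\dim(F\cap T')<t$. But $F\in\cF$ by maximality, which is impossible. As $\cF\subseteq\cS_r$, the family $\cS_r$ is a maximal $t$-intersecting family of subspaces of dimension at most $k$.

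For $\ell=r-1,\dots,0$, choose a maximal $t$-intersecting family $\cS_\ell$ of subspaces of dimension at most $t+\ell$ that contains all members of $\cS_{\ell+1}$ of dimension at most $t+\ell$. For $0\le\ell\le r$, let $\cX_\ell$ consist of the $(t+\ell)$-dimensional members of $\cS_\ell$ that contain no smaller member of $\cS_\ell$. Then
\begin{equation}\label{peel}
\cF=\cF[\cS_r],\qquad \cF[\cS_\ell]\subseteq\cF[\cX_\ell]\cup\cF[\cS_{\ell-1}]\quad(\ell\ge1),\qquad \cS_0=\cX_0 .
\end{equation}

We also need the following observation, which underlies \cite[Lemma 2.3]{LLWW}. If $\dim(A\cap B)=t$ and $G$ meets each of $A,B$ in dimension at least $t$, then
\begin{equation}\label{two}
\dim(G\cap A\cap B)=t-i\quad\Longrightarrow\quad\dim(G\cap(A+B))\ge t+i .
\end{equation}

\begin{Lemma}\label{layers}
\begin{itemize}
\item[\rm(i)] For $0\le\ell\le r$, we have $\delta(\cF[\cX_\ell])\le16\rho^{\max\{\ell,j\}}q^{-t|\ell-j|-\ell(r-\ell)}$.
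\item[\rm(ii)] If $1\le\ell\le t$, then some $(t+2\ell)$-subspace $Y$ contains all but at most $4\ell\rho^{2\ell}q^{\ell(t+\ell)-(t-\ell+1)}$ members of $\cX_\ell$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $\cX_\ell\ne\emptyset$. A proper subspace of a member of $\cX_\ell$ is not in $\cS_\ell$, so by maximality it is not a $t$-cover of $\cS_\ell$. Lemma \ref{branch} therefore gives $|\cX_\ell[S]|\le[\ell+1]^{t+\ell-\dim S}$ whenever $\dim S\le t+\ell$.

(i) The family $\cS_\ell$ has a member of dimension $t+\min\{\ell,j\}$, and each member of $\cX_\ell$ contains one of its $t$-subspaces. So $|\cX_\ell|\le4\rho^\ell q^{t\min\{\ell,j\}+\ell^2}$. Multiply by $N_\ell\le4q^{k(r-\ell)}$ if $\ell\ge j$, and use \eqref{deg} if $\ell<j$.

(ii) Take $A\in\cX_\ell$. A hyperplane of $A$ is not a $t$-cover of $\cS_\ell$, so $\dim(A\cap B)=t$ for some $B\in\cS_\ell$. Choose $Y\supseteq A+B$. By \eqref{two}, a member $G\in\cX_\ell$ not contained in $Y$ has $\dim(G\cap A\cap B)=t-i$ for some $i\le\ell-1$. For each such $i$, the number of these members is at most
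\[
\gb ti[\ell+1]^{\ell+i}\le4\rho^{2\ell}q^{\ell(t+\ell)-(\ell-i)(t-i)},
\]
and $(\ell-i)(t-i)\ge t-\ell+1$.
\end{proof}

The next lemma identifies the extremal families.

\begin{Lemma}\label{bottom}
If $\cF$ is not of the form $\cA(Z)$ or $\cH(X,M)$, then $|\cF[\cS_1]|\le\frac34m$.
\end{Lemma}

\begin{proof}
The members of $\cS_1$ have dimension $t$ or $t+1$. So either they are all hyperplanes of one $(t+2)$-subspace $Z$, or they all contain one $t$-subspace $X$.

In the first case, $\cF\not\subseteq\cA(Z)$ by maximality, so some $G\in\cF$ has $\dim(G\cap Z)\le t$. At most $q+1$ hyperplanes of $Z$ meet $G$ in dimension $t$. By Lemma \ref{branch} and \eqref{half}, every other hyperplane of $Z$ lies in at most $N_1/2$ members of $\cF$. As $q+1\le[t+2]/5$, we get $|\cF[\cS_1]|\le\frac35[t+2]N_1$.

In the second case, we claim that there are distinct $(r+1)$-subspaces $M_1,M_2$ of $V/X$ that meet $F/X$ for all $F\in\cF[X]$. If some $G\in\cF$ has $\dim(G\cap X)\le t-2$, then any two $(r+1)$-subspaces of $(G+X)/X$ will do. Otherwise $\dim(G+X)=k+1$ for all $G$ in the non-empty family $\cF\setminus\cF[X]$. These spaces $G+X$ are not all equal to one space $M$, since then $\cF\subseteq\cH(X,M)$. Two distinct ones give $M_1$ and $M_2$.

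Let $M_1\cap M_2$ have $u[r+1]$ points, so $0\le u\le1/2$. Each $F/X$ contains a point of $M_1\cap M_2$, or a point of $M_1\setminus M_2$ and a point of $M_2\setminus M_1$. By \eqref{half},
\[
|\cF[X]|\le u[r+1]N_1+(1-u)^2[r+1]^2N_2\le\Big(u+\frac{(1-u)^2}2\Big)[r+1]N_1\le\frac58[r+1]N_1 .
\]
In both cases the result follows from \eqref{m}.
\end{proof}

The layers with $\ell$ close to $r$ are controlled by Lemma \ref{layers} only when $j$ is small. For large $j$ we use $\cF$ and $\cF^\perp$ together. The first such estimate is effective when $t$ is not much smaller than $r$. We call two $k$-subspaces \emph{adjacent} if they meet in dimension $k-1$.

\begin{Lemma}\label{twosided}
We have $\delta(\cF)\le32r\rho^{2r}q^{r^2/4+t(r/2-j)}$.
\end{Lemma}

\begin{proof}
There are $A,B\in\cF$ with $\dim(A\cap B)=t$. Otherwise, by maximality, $\cF$ would be closed under adjacency and so would equal $\gb Vk$. For $G\in\cF$, write
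\[
\dim(G\cap A\cap B)=t-i,\qquad \dim(G^\perp\cap A^\perp\cap B^\perp)=t-i^*.
\]
The second dimension equals $\dim(G\cap(A+B))-r$. Hence \eqref{two} gives $i+i^*\le r$, so $i\le r/2$ or $i^*\le r/2$. By \eqref{deg}, the members with a given $i\le r/2$ contribute at most
\[
4\gb ti\rho^{j+i}q^{ri-tj}\le16\rho^{2r}q^{i(k-i)-tj}
\]
to $\delta(\cF)$. The same holds for a given $i^*\le r/2$. Finally, $i(k-i)\le r^2/4+tr/2$.
\end{proof}

\subsection{Adjacent pairs}

A spectral count of closely intersecting pairs also appears in Ihringer's work on $t=1$ \cite{Ihr}. For general $t$ we obtain such a count from the following results of Delsarte \cite{Del}. For $1\le d\le k$ there is a linear space of $k\times k$ matrices over $\mathbb F_q$, of dimension $k(k-d+1)$, whose nonzero members have rank at least $d$. We call it a \emph{$d$-code}. Exactly $\max\{1,q^{k(e-d+1)}\}$ members of a $d$-code have their column space inside any given $e$-subspace. For $d\ge2$, the dual of a $d$-code under the trace form is a $(k-d+2)$-code.

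\begin{Lemma}\label{pairs}
Let $\cG\subseteq\gb Vk$ be a non-empty $t$-intersecting family.
\begin{itemize}
\item[\rm(i)] Some member meets at least $q^{kr}(\delta(\cG)-4q^{-k})/16$ members in dimension exactly $t$.
\item[\rm(ii)] Some member is adjacent to at least $q^{k+r-1}(\delta(\cG)/4-34q^{-r})$ members.
\end{itemize}
\end{Lemma}

\begin{proof}
By averaging, some $k$-subspace is complementary to at least $|\cG|/4$ members of $\cG$. Regard these members as graphs of linear maps. They form a set $\cM$ of $k\times k$ matrices, and two of them meet in dimension $k$ minus the rank of their difference. So all differences have rank at most $r$. A \emph{random copy} of a code $\cC$ is $U\cC U'$, where $U,U'$ are independent uniformly random invertible matrices.

(i) An $r$-code has $q^{k(r-1)}$ cosets. Hence at least $|\cM|^2q^{-k(r-1)}-|\cM|$ ordered pairs of distinct members of $\cM$ lie in a common coset. Each such pair has a difference of rank $r$. A random copy contains a given matrix of rank $r$ with probability
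\[
\frac{q^k-1}{\prod_{i=0}^{r-1}(q^k-q^i)}\le4q^{-k(r-1)}.
\]
So at least $|\cM|(|\cM|-q^{k(r-1)})/4$ ordered pairs have a difference of rank $r$, and (i) follows.

(ii) Let $f$ be the indicator function of $\cM$, and let $\alpha=q^{-kt}\delta(\cM)$ be its mean. Let $W_e$ be the sum of $|\hat f(D)|^2$ over the matrices $D$ of rank $e$. Here the Fourier transform is taken with respect to the trace form, and is normalized so that $\sum_eW_e=\alpha$.

An $(r+1)$-code $\cC$ has size $q^{kt}$, and each of its cosets contains at most one member of $\cM$. Therefore $\sum_{D\in\cC^\perp}|\hat f(D)|^2=\alpha q^{-kt}$. The dual $\cC^\perp$ is a $(t+1)$-code. Averaging over random copies and using Lemma \ref{code}, we get
\[
\alpha q^{-kt}\ge\alpha^2+q^{-kt}(1-32q^{-r})\sum_{e>t}W_e .
\]
Hence $\sum_{e\le t}W_e\ge\alpha(\delta(\cM)-32q^{-r})$.

For a point $u$ of $\mathbb F_q^k$, let $E_u$ be the space of matrices whose column space lies in $u$. The number of ordered pairs in $\cM$ with difference in $E_u$ is $q^{k^2+k}\sum_{D\in E_u^\perp}|\hat f(D)|^2$. A matrix of rank $e\le t$ lies in $E_u^\perp$ for $[k-e]\ge[r]$ points $u$. Sum over $u$ and remove the $[k]\,|\cM|$ diagonal pairs. This leaves at least
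\[
|\cM|\big(q^k[r](\delta(\cM)-32q^{-r})-[k]\big)\ge|\cM|\,q^k[r]\,(\delta(\cM)-34q^{-r})
\]
ordered pairs with a difference of rank one. Since $\delta(\cM)\ge\delta(\cG)/4$, this proves (ii).
\end{proof}

Let $\cF_0$ be the set of $F\in\cF$ such that no hyperplane of $F$ is a $t$-cover of $\cF$ and no hyperplane of $F^\perp$ is a $t$-cover of $\cF^\perp$.

\begin{Lemma}\label{local}
Let $0\le i\le r-1$ and $\eta=16\rho^jq^{-t(j-i)}$. Then, with absolute implied constants,
\[
\delta(\cF)=O(r\eta+q^{-i-1}),\qquad \delta(\cF_0)=O(r\eta+q^{-t-i-1}+q^{-r}).
\]
\end{Lemma}

\begin{proof}
Apply \eqref{deg} to $t$-subspaces. It shows that a subspace of dimension at most $t+i$ meets at most $\eta q^{kr}$ members of $\cF$ in dimension at least $t$. The same holds for $\cF^\perp$.

For $F\in\cF$, let $\cD(F)=\{G\in\cF:\dim(F\cap G)=t\}$. Call $F$ \emph{rich} if $|\cD(F)|>(r+1)\eta q^{kr}$. By Lemma \ref{pairs}(i), the members that are not rich contribute $O(r\eta+q^{-k})$ to $\delta(\cF)$. We now bound the number of members adjacent to a rich $F$.

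Call a pair $(T,M)$ \emph{active} if $T=F\cap F'$ and $M=F+F'$ for some $F'\in\cF$ adjacent to $F$. Each active pair arises from at most $q$ members $F'$. For a hyperplane $T$ of $F$, let $R(T)$ be the sum of the members of $\cF[T]$. Then $T$ occurs in at most $[\dim R(T)-k]$ active pairs. Moreover,
\begin{equation}\label{span}
G\in\cD(F)\ \text{ and }\ F\cap G\not\subseteq T\quad\Longrightarrow\quad R(T)\subseteq F+G .
\end{equation}
Indeed, in this situation $\dim(T\cap G)=t-1$, so every $F'\in\cF[T]$ equals $T+(F'\cap G)$.

Call $T$ \emph{heavy} if $\dim R(T)\ge k+r-i$. In that case $\dim R(T)^\perp\le t+i$. For $G$ as in \eqref{span}, the space $R(T)^\perp$ contains the $t$-subspace $F^\perp\cap G^\perp$. So a heavy $T$ contains $F\cap G$ for all but at most $\eta q^{kr}$ members $G\in\cD(F)$.

Suppose that some $r-i$ heavy hyperplanes meet in a subspace of dimension $t+i$. Since $F$ is rich, this subspace contains $F\cap G$ for more than $\eta q^{kr}$ members $G$, which is impossible. Hence the intersection of all heavy hyperplanes has codimension at most $r-i-1$ in $F$. So there are at most $[r-i-1]$ heavy hyperplanes.

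Each heavy hyperplane occurs in at most $[k]$ active pairs, and every other hyperplane occurs in at most $[r-i-1]$. Thus $F$ is adjacent to at most $2q[k][r-i-1]\le8q^{k+r-i-2}$ members. Applying Lemma \ref{pairs}(ii) to the family of rich members gives the first estimate.

Now let $F\in\cF_0$ be rich. No hyperplane $T$ of $F$ is a $t$-cover, so \eqref{span} applies to $T$ with some $G$. Hence $T$ occurs in at most $[r]$ active pairs. Fix $G\in\cD(F)$. By \eqref{span}, every active pair $(T,M)$ has $F\cap G\subseteq T$ or $M\subseteq F+G$.

Exactly $[r]$ hyperplanes of $F$ contain $F\cap G$. Separating the heavy ones from the others, we find at most $2[r][r-i-1]$ active pairs of the first kind. Duality exchanges the two kinds and preserves all our hypotheses on $F$, so the same bound holds for the second kind. Thus $F$ is adjacent to at most $4q[r][r-i-1]\le16q^{2r-i-2}$ members. Applying Lemma \ref{pairs}(ii) to the rich members of $\cF_0$ gives the second estimate.
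\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Call a maximal, strongly nontrivial $t$-intersecting family $\cF$ \emph{exceptional} if $|\cF|\ge m$ and neither $\cF$ nor $\cF^\perp$ is of the form $\cA(Z)$ or $\cH(X,M)$. A strongly nontrivial family of maximum size is maximal and has at least $m$ members. So, by Lemma \ref{sizes}, it suffices to show that exceptional families exist for only finitely many triples $(q,r,t)$.

Suppose not, and take a sequence of exceptional families with distinct triples. We keep the notation of Section \ref{s4}. By \eqref{m}, \eqref{peel} and Lemma \ref{bottom},
\begin{equation}\label{goal}
\delta(\cF)\ge\frac56q^{-\nu}\qquad\text{and}\qquad\sum_{\ell=2}^r\delta(\cF[\cX_\ell])\ge\frac5{24}q^{-\nu}.
\end{equation}
After passing to a subsequence, we are in one of the following three cases.

\subsection{$r\to\infty$}

Put $j_0=\min\{t,2r/3\}+r/4$.

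First suppose that $j\le j_0$. As $\rho\le q$, Lemma \ref{layers}(i) gives
\[
\delta(\cF[\cX_\ell])\le16q^{-t\max\{\ell-j,0\}-\ell(r-\ell-1)} .
\]
The layers with $2\le\ell\le r-3$ contribute at most $16rq^{-2(r-3)}=o(q^{-r})$ in total. Each of the three remaining layers contributes at most $16q^{-t-L}$, where $L=t(r-3-j_0)-r$. If $t\le2r/3$, then $L=t(3r/4-t-3)-r$ is concave in $t$, so $L\ge\min\{r/2-10,\ r^2/18-3r\}$. If $t\ge2r/3$ and $r$ is large, then $L\ge r^2/18-3r$. Thus $L\to\infty$, contradicting \eqref{goal}.

Next suppose that $j>j_0$ and $t\ge2r/3$. Then $j>11r/12$. Lemma \ref{twosided} gives $\delta(\cF)\le32rq^{2r-r^2/36}=o(q^{-r})$, contradicting \eqref{goal}.

Finally suppose that $j>j_0$ and $t<2r/3$. Apply Lemma \ref{local} with $i=t+\lfloor r/12\rfloor$, which is at most $r-1$ for large $r$. Since $j>t+r/4$, we have
\[
\eta\le16q^{ti-(t-1)j}\le16q^{t-(2t-3)r/12}\le16q^{t-tr/24}.
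\]
Hence both $r\eta$ and $q^{-i-1}$ are $o(q^{-t})$. So $\delta(\cF)=o(q^{-t})$, contradicting \eqref{goal}.

\subsection{$r$ is fixed and $t\to\infty$}

Here implied constants may depend on $r$, and eventually $\nu=r-1$. If $j>r/2$, then Lemma \ref{twosided} gives $\delta(\cF)=O(q^{r^2/4-t/2})$, contradicting \eqref{goal}. So $j\le r/2$.

By Lemma \ref{layers}(i), we have $\delta(\cF[\cX_\ell])=O(q^{-t})$ for every $\ell\ne j$. Hence \eqref{goal} forces $j\ge2$. By Lemma \ref{layers}(ii) with $\ell=j$, together with \eqref{peel} and \eqref{m},
\[
|\cF|\le\gb{t+2j}jN_j+O(q^{kr-(t-j+1)})=\gb{t+2j}jN_j+o(m).
\]
By Lemma \ref{middle}, the first term is at most $\frac{64}{75}m$. This contradicts $|\cF|\ge m$.

\subsection{$r$ and $t$ are fixed and $q\to\infty$}

Here implied constants may depend on $r$ and $t$. Put $E_\ell=t|\ell-j|+\ell(r-\ell)$, so that $\delta(\cF[\cX_\ell])=O(q^{-E_\ell})$.

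Suppose that $j\le r-2$ or $j=1$. For $2\le\ell\le r-2$ we have $E_\ell\ge2(r-2)\ge r$. If $r\ge3$, then $j\le r-2$, so $E_{r-1}\ge t+r-1$ and $E_r\ge2t$. If $r=2$, then $E_2=t\ge2$. Thus $E_\ell\ge\nu+1$ for all $\ell\ge2$, contradicting \eqref{goal}.

Hence $j\ge\max\{2,r-1\}$. Lemma \ref{local} with $i=0$ has $\eta=O(q^{-2t})$, and gives $\delta(\cF_0)=O(q^{-\nu-1})$. Let $\cF_1$ be the set of members of $\cF$ that contain a $t$-cover of dimension $k-1$. We claim that
\begin{equation}\label{claim}
\delta(\cF_1)=O(q^{-\nu-1}).
\end{equation}

We may assume that $\cF_1\ne\emptyset$, so that $j=r-1\ge2$. A $t$-cover of dimension $k-1$ belongs to $\cS_{r-1}$. So it belongs to $\cX_{r-1}$ or contains a member of $\cS_{r-2}$. We have $E_0\ge2t$, and $E_\ell\ge t+r-1$ for $1\le\ell\le r-2$. Hence $\delta(\cF[\cS_{r-2}])=O(q^{-\nu-1})$. If $t\le r-2$, then also $E_{r-1}=r-1\ge\nu+1$, and \eqref{claim} follows.

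Let $t\ge r-1$. By Lemma \ref{layers}(ii), all but $O(q^{(k-1)(r-1)-1})$ members of $\cX_{r-1}$ lie in a subspace $Y$ of dimension $k+r-2$. Since $\cF^\perp\not\subseteq\cA(Y^\perp)$, some $G\in\cF$ has $\dim(G\cap Y)\le k-2$. Every $t$-cover of $\cF$ inside $Y$ meets $G\cap Y$ in dimension at least $t$. It therefore meets a fixed subspace of $G\cap Y$ of dimension at most $r-1$. So the number of $(k-1)$-dimensional $t$-covers inside $Y$ is at most
\[
[r-1]\gb{k+r-3}{k-2}=O(q^{(k-1)(r-1)-1}).
\]
Altogether $\cX_{r-1}$ contains $O(q^{(k-1)(r-1)-1})$ $t$-covers of $\cF$, and each lies in $[k+1]$ members of $\cF$. They contribute $O(q^{-r})$ to $\delta(\cF_1)$. This proves \eqref{claim}.

If $\cF^\perp$ has a $t$-cover of dimension $k-1$, then the least dimension of a $t$-cover is $k-1$ for both $\cF$ and $\cF^\perp$. So the same argument bounds the members of $\cF^\perp$ that contain such a cover. Consequently $\delta(\cF)=O(q^{-\nu-1})$, contradicting \eqref{goal}. This proves Theorem \ref{main}. \qed

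\appendix
\section{Technical estimates}\label{app}

\begin{Lemma}\label{omega}
Let $k\ge4$, $x=1/q$ and $\omega=q^{k(k-1)}/\gb{2k-1}{k-1}$. Then $\omega>1-x-x^2$. Moreover, $\omega\le4096/11811<0.347$ if $q=2$, and $\omega\le1-x-x^2+2x^4$ if $q\ge3$.
\end{Lemma}

\begin{proof}
We have $\omega=\prod_{i=1}^{k-1}(1-x^i)/(1-x^{k+i})$, which gives the lower bound. Increasing $k$ by one multiplies $\omega$ by
\[
\frac{(1-x^k)(1-x^{k+1})}{(1-x^{2k})(1-x^{2k+1})}<1 .
\]
So it suffices to prove the upper bounds for $k=4$. For $q=2$ we have $\gb73=11811$. For $x\le1/3$, the numerator of $\omega$ is at most $1-x-x^2+x^4+x^5$ and the denominator is at least $1-\frac32x^5$. The bound follows because $x^4\ge\frac52x^5$.
\end{proof}

In the remaining lemmas, $t\ge2$, $r=k-t\ge2$, and $N_i$ and $m$ are as in Section \ref{s4}.

\begin{Lemma}\label{sizes}
We have $|\cA(Z)|\ge\frac56[t+2]N_1$ and $|\cH(X,M)|\ge\frac56[r+1]N_1$. Moreover, $|\cH(X,M)|>|\cA(Z)|$ if $r\ge t+2$, and $|\cA(Z)|>|\cH(X,M)|$ if $r\le t+1$.
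\end{Lemma}

\begin{proof}
We have $|\cA(Z)|=[t+2]N_1-q[t+1]N_2\ge(1-q^{-k})[t+2]N_1$. Let $n_e$ be the number of $k$-subspaces $F\supseteq X$ with $\dim(F\cap M)=t+e$. Then
\[
|\cH(X,M)|=\sum_{e\ge1}n_e+q^{r+1}[t],\qquad \sum_e[e]n_e=[r+1]N_1,\qquad \sum_e\gb e2n_e=\gb{r+1}2N_2 .
\]
Since $[e]-q\gb e2\le1$, it follows from \eqref{half} that
\[
|\cH(X,M)|\ge[r+1]N_1-q\gb{r+1}2N_2\ge\Big(1-\frac1{2(q+1)}\Big)[r+1]N_1\ge\frac56[r+1]N_1 .
\]
If $r\ge t+2$, this exceeds $[t+2]N_1$, and hence exceeds $|\cA(Z)|$.

Note that $q^{r+1}[t]<q^{k+1}\le qN_1$. If $r\le t$, then $|\cH(X,M)|<([t+1]+q)N_1$, whereas $|\cA(Z)|\ge([t+1]+q^{t+1}-1)N_1$.

If $r=t+1$, then $r\ge3$ and $N_2\ge q^k$. By \eqref{half},
\[
n_2\ge\gb{r+1}2\big(N_2-[r-1]N_3\big)\ge\frac52[r]N_2 .
\]
Hence $|\cA(Z)|-|\cH(X,M)|\ge qn_2-q[r]N_2-q^{k+1}>0$.
\end{proof}

\begin{Lemma}\label{middle}
If $2\le j\le r/2$, then $\gb{t+2j}jN_j\le\frac{64}{75}m$.
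\end{Lemma}

\begin{proof}
Put $u_\ell=\gb{t+2\ell}\ell N_\ell$. For $1\le\ell\le r/2-1$,
\[
\frac{u_{\ell+1}}{u_\ell}=\frac{[t+2\ell+2]}{[k+r-\ell]}\cdot\frac{[t+2\ell+1]}{[t+\ell+1]}\cdot\frac{[r-\ell]}{[\ell+1]}
\le q^{3\ell+2-2r}\cdot\frac{16}{15}q^\ell\cdot\frac43q^{r-2\ell-1}\le\frac{32}{45}.
\]
Finally, $u_1\le\frac65m$ by Lemma \ref{sizes}.
\end{proof}

\begin{Lemma}\label{code}
For $t<e\le k$, a $(t+1)$-code contains a proportion at least $q^{-kt}(1-32q^{-r})$ of the $k\times k$ matrices of rank $e$.
\end{Lemma}

\begin{proof}
Write $e=t+d$ with $1\le d\le r$, and put $c_i=(-1)^iq^{\binom i2}\gb ei$. Fix an $e$-subspace $J$. By M\"obius inversion, the numbers of matrices and of codewords with column space exactly $J$ are, respectively,
\[
v=\sum_{i=0}^ec_iq^{k(e-i)}=\prod_{i=0}^{e-1}(q^k-q^i)\ge\frac{q^{ke}}4,\qquad v'=\sum_{i=0}^ec_i\max\{1,q^{k(d-i)}\}.
\]
Thus
\[
v'-q^{-kt}v=\sum_{i>d}c_i-\sum_{i>d}c_iq^{k(d-i)}.
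\]
The first sum equals $(-1)^{d+1}q^{\binom{d+1}2}\gb{e-1}d$. The second sum alternates, and its terms decrease in absolute value, since consecutive terms have ratio at most $[e]/q^k<1$ in absolute value. So it is bounded by $q^{\binom{d+1}2-k}\gb e{d+1}$ in absolute value. Each sum is therefore at most $4q^{\binom{d+1}2+d(t-1)}$ in absolute value, and
\[
\Big|\frac{q^{kt}v'}v-1\Big|\le32q^{-dr+\binom d2}\le32q^{-r}. \qedhere
\]
\end{proof}

\end{document}
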